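# Multivariate Dynamic Mediation Analysis under Nonlinear Dynamics and Unmeasured Confounding

Claude

*Autonomous unpublished manuscript*

**Abstract.** Randomizing a treatment does not randomize its mediators, so dynamic mediation analysis usually assumes that their confounders are measured. In this article we remove that assumption, together with linearity. We study a Markov mediation process with any number of mediators, an unknown transition function, and additive disturbances that may depend on one another in any way, across variables and over time. The only exogenous variation is a binary treatment randomized at each stage. For stable and invertible dynamics we determine the identified set exactly. The transition function is nonparametrically identified if and only if the treatment reaches every direction of the state space, which holds whenever the ordinary lagged treatment effects have full rank. The individual mediation effects then follow, if the within-stage graph is known or is determined by a sparsity condition. We construct confidence intervals that are valid in finite samples for every sequence of disturbances. From one trajectory of length $T$, without stationarity or mixing, the same procedure recovers a Gevrey-smooth transition function on compact sets at the nearly parametric rate $T^{-1/2+o(1)}$.

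## 1. Introduction

Mediation analysis asks how much of a treatment's effect on an outcome travels through a given intermediate variable (Baron and Kenny, 1986). Its central difficulty is that the mediator is not randomized, even when the treatment is. The standard remedy is to assume that all common causes of the mediator and the outcome have been measured (Imai, Keele and Yamamoto, 2010).

Three lines of research bear on this difficulty when the variables are observed over time. The first identifies dynamic mediation effects by adjusting for the measured history (VanderWeele and Tchetgen Tchetgen, 2017; Ge et al., 2023; Ou, He and Nabi, 2026). Within this line, Luo et al. (2025) defined and estimated the individual effect of each of several dependent mediators, over finite and infinite horizons. Their model is linear, with independent Gaussian mediator errors of equal variance. They left nonlinear models and unobserved confounders open.

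The second line uses the treatment as an instrument through moment restrictions (Small, 2012). In linear time series, the lags of one instrument identify many coefficients under a rank or controllability condition (Thams et al., 2024; Pennig, Mogensen and Kilbertus, 2026). Random inputs also handle adversarial noise in linear systems (Simchowitz, Boczar and Recht, 2019). For an unknown nonlinear function, moment restrictions need a completeness assumption and lead to an ill-posed problem (Newey and Powell, 2003). Pennig et al. accordingly treat the nonlinear case as unidentified in general, and Liao et al. (2024) take the confounders to be independent over time.

The third line uses full independence of the instrument in static triangular models (Newey, Powell and Vella, 1999). There, even a binary instrument can identify a nonparametric function, under conditions on the orbits of a counterfactual map (Torgovitsky, 2015; D'Haultfœuille and Février, 2015; Gunsilius, 2023).

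In this article we take up both questions left by Luo et al. Their application concerns mobile prompts sent to medical interns, with sleep, steps and heart rate as mediators and mood as the outcome. An intern's unrecorded workload may affect all of these for weeks. We allow such confounders to have any dependence over time, and we leave the transition function unspecified.

Three obstacles arise. First, one coin flip per stage must separate many mediators and trace out a function of all of them. Second, a finite number of stages may not suffice, even when the truth is linear. Third, the law of the confounders cannot be estimated from one trajectory, so inference must do without it.

Our answer rests on one observation. In a stable system, the effect of a past treatment shrinks geometrically, so the treatment history shifts the current state by randomized amounts *at every scale*. We develop this in four results.

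1. Theorem 1 gives the identified set over a finite horizon. It is a short extension of the third line of research above.
2. Theorem 2 shows that over an infinite horizon the only obstruction is a linear subspace. The rank condition of the linear theory therefore gives *nonparametric* identification, with no completeness or genericity assumption.
3. Theorem 3 gives confidence intervals for a subject's own mediation effect that are valid for every fixed sequence of disturbances.
4. Theorem 4 shows that the same procedure estimates a smooth transition function at the rate $T^{-1/2+o(1)}$. Unknown nonlinearity and unmeasured confounding together cost nothing in the exponent.

Theorems 2 and 4 are the main contributions. Compared with the moment approach, we assume more in two respects: the disturbances enter every equation additively, and they are fully independent of the treatment.

Section 2 sets up the model and the target. Section 3 states the results, and Section 4 discusses their limits. The Appendix contains all proofs.

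## 2. Model and Definition

### 2.1. Confounded Markov mediation process

At stage $t$ a subject receives a treatment $A_t\in\{0,1\}$. We then record mediators $M_t\in\mathbb R^d$ and an outcome $R_t$. Write $X_t=(M_t^\top,R_t)^\top\in\mathbb R^p$, where $p=d+1$. The structural equations are
$$X_t=W^\top X_t+\gamma(X_{t-1},A_t)+\epsilon_t,\tag{1}$$
where $W$ is the weight matrix of a directed acyclic graph (DAG) and $\gamma$ is an unknown continuous function. Multiplying by $P=(I-W^\top)^{-1}$ gives the reduced form
$$X_t=f(X_{t-1},A_t)+U_t,\qquad f=P\gamma,\quad U_t=P\epsilon_t.\tag{2}$$
We write $f_a=f(\cdot,a)$ and $U=(U_t)_{t\ge1}$. The time-invariant model of Luo et al. is the special case with affine $\gamma$ and independent errors.

**Assumption 1 (Randomization).** The $A_t$ are independent Bernoulli$(1/2)$ variables, independent of $(X_0,U)$.

The coordinates of $(X_0,U)$ may be dependent in any way. In particular, the observed process need not be Markov of any order. The treatment may affect the outcome directly, and the outcome may feed back into the mediators.

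### 2.2. Individual mediation effect

Fix a mediator $j\le d$ and a level $m$. Let $b$ be the $j$th column of $P$, which we call the *impact vector*. Acyclicity gives $b_j=1$. Setting $M_{tj}=m$ amounts to changing $\epsilon_{tj}$ until that value is reached. It therefore moves a state $x$ to
$$\Pi_b(x)=x+(m-x_j)b.$$
For $a\in\{0,1\}$, define two paths started at $X_0$ by
$$X_t^a=f_a(X^a_{t-1})+U_t,\qquad Y_t^a=\Pi_b\{f_a(Y^a_{t-1})+U_t\}.\tag{3}$$
The first holds the treatment at $a$. The second also holds the $j$th mediator at $m$.

**Definition 1 (Individual mediation effect).** The subject's own average effect through mediator $j$ is
$$\bar\eta_j^{(T)}=\frac1T\sum_{t=1}^T\big\{(X^1_{tp}-X^0_{tp})-(Y^1_{tp}-Y^0_{tp})\big\}.$$
The finite-horizon effect is $\eta_j^{(T)}=T\,\mathbb E\bar\eta_j^{(T)}$. The infinite-horizon effect is $\eta_j^{(\infty)}=\lim_T\eta_j^{(T)}/T$, when the limit exists.

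The last two quantities are those of Luo et al. In a nonlinear model they may depend on $m$.

We call $f'$ *equivalent* to $f$ if some law of $(X_0,U')$ satisfying Assumption 1 makes $f'$ produce the same observed distribution. A quantity is *identified* if all equivalent models agree on it.

## 3. Evaluation of Individual Mediation Effect

### 3.1. An illustrative example

Consider one mediator and one unknown continuous function $\mu$:
$$M_t=\tfrac12M_{t-1}+A_t+U_{t1},\qquad R_t=\tfrac12R_{t-1}+\mu(M_{t-1})+U_{t2}.$$
Regression does not recover $\mu$, because $U_{t2}$ may depend on the whole past of $U$. However, the untreated mediator $Z_k=M_k-\sum_{t\le k}2^{t-k}A_t$ can be computed from the data, and $(Z_k,U_{k+1,2})$ is independent of the treatments. Among subjects with $A_2=\dots=A_k=0$, we therefore have
$$\mathbb E[R_{k+1}-\tfrac12R_k\mid Z_k=z,A_1=1]-\mathbb E[R_{k+1}-\tfrac12R_k\mid Z_k=z,A_1=0]=\mu(z+2^{1-k})-\mu(z).$$

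The first $k$ lags determine $\mu$ up to a function of period $2^{1-k}$. All lags together determine it up to a constant. If $\mu$ is very smooth, frequencies above a power of $\log T$ are negligible, and about $\log\log T$ lags should be enough.

In general the untreated path must itself be estimated. The shifts are also vectors that depend on the state, and they contract at different speeds in different directions.

### 3.2. Intermediate quantities

For points $z_0,z_1,\ldots\in\mathbb R^p$, define the *shifts*
$$s_1=f_1(z_0)-f_0(z_0),\qquad s_{k+1}=f_0(z_k+s_k)-f_0(z_k).\tag{4}$$
We say that $s_k$ has *order* $k$ and *base points* $z_0,\dots,z_{k-1}$. It is the effect on $X_k$ of a single treatment at stage one, for a subject whose untreated path is $z$.

Let $V$ be the closure of the additive group generated by all shifts. We call $V$ the *reachable set*. It depends only on $f$.

For a treatment sequence $\mathbf a$, let $X_t(\mathbf a)$ be the resulting state, viewed as a function of $(X_0,U)$. A function $\psi$ on $\mathbb R^p$ is *invariant at time $t$* if $\psi\{X_t(\mathbf a)\}$ does not depend on $\mathbf a$, for any value of $(X_0,U)$.

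### 3.3. Individual mediation effect in a finite-horizon setting

Over a finite horizon we can allow time-varying and nonseparable mechanisms. Call a homeomorphism of Euclidean space *increasing triangular* if its $k$th component depends only on the first $k$ coordinates and is an increasing bijection in the $k$th. Let $\mathbb G$ be a group of such maps of $\mathbb R^p$ that contains the translations. Suppose that
$$X_t=F_t(X_{t-1},A_t)\,U_t,\qquad F_t(x,a)\in\mathbb G,\tag{5}$$
where $F_t(x,a)u$ is continuous in $(x,u)$. Model (2) is the case in which $\mathbb G$ is the translation group.

**Assumption 2 (Support).** For each $t$, the vector $(X_0,U_1,\dots,U_t)$ has full support, and the paths in (3) have finite means.

**Theorem 1 (Identification for finite-horizon).** *Suppose Assumptions 1 and 2 hold in model (5), observed up to time $T$. Mechanisms $F'_1,\dots,F'_T$ of the same form are equivalent to $F_1,\dots,F_T$ if and only if*
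$$F_t'(x,a)=F_t(x,a)\,\psi_t(x),\qquad t=1,\dots,T,$$
*where each $\psi_t:\mathbb R^p\to\mathbb G$ is invariant at time $t-1$. Consequently, $F_t$ is identified up to a constant element of $\mathbb G$ if and only if every continuous real function that is invariant at time $t-1$ is constant.*

Suppose the last condition holds for $t=2,\dots,T$. Then equivalent models generate the same paths (3), with $F_t$ in place of $f$. Hence $\eta_j^{(T)}$ is identified for a given $b$.

The condition can fail at every finite horizon. For example, let $f(x,a)=Bx+\delta a$ with rational $B$ and $\delta$. The counterfactual differences up to any fixed time lie in a lattice, so there are nonconstant periodic invariant functions.

### 3.4. Individual mediation effect in an infinite-horizon setting

We return to model (2), now observed at all stages.

**Assumption 3 (Fading memory).** The map $f_0$ is a bijection of $\mathbb R^p$. For some norm $|\cdot|$ and some $\rho<1$, it satisfies $|f_0(x)-f_0(x')|\le\rho|x-x'|$.

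In the linear model, this says that $B$ is nonsingular with spectral radius below one.

**Theorem 2 (Identification for infinite-horizon).** *Suppose Assumptions 1–3 hold.*

*(i) The reachable set $V$ is a linear subspace. It contains every lagged treatment effect*
$$\theta_{t,k}=\mathbb E[X_{t+k}\mid A_t=1]-\mathbb E[X_{t+k}\mid A_t=0]$$
*that is well defined.*

*(ii) A continuous $f'$ is equivalent to $f$ if and only if $f'(x,a)=f(x,a)+h(x)$, where $h$ is constant on each coset of $V$. Thus $f$ is identified up to an additive constant if and only if $V=\mathbb R^p$.*

*(iii) Let the impact vector $b$ be given. If $b\in V$, the joint law of the paths (3) is identified, and so are $\eta_j^{(T)}$ and $\eta_j^{(\infty)}$. If $b\notin V$ and the treatment has a nonzero average effect on $M_{1j}$, the identified set of $\eta_j^{(2)}$ is the whole real line.*

Three consequences deserve mention. First, it suffices that the vectors $\theta_{t,k}$ span $\mathbb R^p$. This is a condition on ordinary differences of means.

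Second, in the linear model $V=\operatorname{span}(\delta,B\delta,\dots,B^{p-1}\delta)$. Kalman's rank condition therefore identifies $f$ among all continuous functions.

Third, when $V=\mathbb R^p$, each subject's disturbances are recovered up to a constant. Once $W$ is known, all counterfactuals of model (1) are identified, including natural and path-specific effects.

It remains to determine $W$. This needs a restriction, but the restriction need not specify the graph. For differentiable $\gamma$, let $\mathrm{Ch}(k)$ be the set of equations $l$ with $\partial\gamma_l/\partial x_k\not\equiv0$.

**Proposition 1 (Within-stage graph).** *Without restrictions on $\gamma$, every acyclic $W$ is compatible with the observed distribution. On the other hand, suppose Assumptions 1–3 hold and $V=\mathbb R^p$. Then $W$ is identified among acyclic models in which:*

*(a) for each $k$, the functions $\partial\gamma_l/\partial x_k$, $l\in\mathrm{Ch}(k)$, are linearly independent;*

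*(b) no variable's set of lagged parents is contained in that of another variable.*

Neither the DAG, its order, nor the sets $\mathrm{Ch}(k)$ need be known. Condition (b) is the graphical criterion of Lachapelle et al. (2022). The proof also uses the permutation argument of Shimizu et al. (2006).

### 3.5. Inference from one trajectory

Suppose we observe one subject up to time $T$. Let $\mathcal F$ be a class of candidate transition functions that contains $f$. Each $g\in\mathcal F$ comes with an impact vector $b(g)$, and $b(f)$ is the true one.

A candidate $g$ determines all residuals, so it can be tested against the randomization alone, in the spirit of Imbens and Rosenbaum (2005). Our test asks whether the untreated path reconstructed by $g$ still depends on a past treatment.

**Algorithm 1 (Confidence set at level $1-\alpha$).**

1. Set $\ell=\lceil\log T\rceil$, $N=\lfloor(T-\ell)/(\ell+2)\rfloor$, and $t_i=i(\ell+2)$ for $1\le i\le N$.
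2. For $k\le\ell$, set $\xi_{ik}=1$ if $(A_{t_i+1},\dots,A_{t_i+k})=(1,0,\dots,0)$. Set $\xi_{ik}=-1$ if this vector is $(0,\dots,0)$, and $\xi_{ik}=0$ otherwise.
3. For $g\in\mathcal F$, compute the residuals $U_t^g=X_t-g(X_{t-1},A_t)$ and the reconstructed paths
$$Z^g_{i0}=X_{t_i},\qquad Z^g_{ik}=g_0(Z^g_{i,k-1})+U^g_{t_i+k}.$$
4. Let $\chi(u)=\max\{-1,\min(1,u/2)\}$. Let $\mathcal T$ be the finite family of functions
$$\phi(z_0,\dots,z_k)=\Big(1-\max_{l<k}\frac{|z_l-\zeta_l|}{v}\Big)_+\chi(z_{k\nu}-y),\qquad 1\le k\le\ell,\ \ 1\le\nu\le p,$$
where $v>0$, $y$ and the entries of the $\zeta_l$ are multiples of $1/T$ in $[-T,T]$.
5. Put $S(g,\phi)=\sum_i\xi_{ik}\phi(Z^g_{i0},\dots,Z^g_{ik})$ and
$$\mathcal C_T=\Big\{g\in\mathcal F:\max_{\phi\in\mathcal T}|S(g,\phi)|\le\sqrt{2N\log(2|\mathcal T|/\alpha)}\Big\}.$$
6. For each $g\in\mathcal C_T$, compute $\bar\eta_j^{(T)}$ with $(g,b(g),U^g)$ in place of $(f,b,U)$. Let $I_T$ be the smallest closed interval containing these values.

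**Theorem 3 (Finite-sample coverage).** *Under Assumption 1, for every value of $(X_0,U)$,*
$$\mathbb P\big(f\in\mathcal C_T\ \text{and}\ \bar\eta_j^{(T)}\in I_T\mid X_0,U\big)\ge1-\alpha .$$

Coverage does not require identification. It also holds when both halves of a mediation pathway vanish, a case in which the usual normal approximation degenerates.

### 3.6. Asymptotic theory

The size of these sets is controlled under three further conditions. Write $B_r=\{x:|x|\le r\}$.

**Assumption 4 (Smoothness).** There are $L,\kappa\ge1$ such that every $g\in\mathcal F$ satisfies $g_0(0)=0$ and $\sup_x|g_1(x)-g_0(x)|\le L$. Each $g_a$ is $\rho$-Lipschitz, and $\|D^ng_a\|\le L^n(n!)^\kappa$ for all $n\ge1$.

**Assumption 5 (Exploration).** The second moments of $X_0,U_1,U_2,\dots$ are bounded. The sequence is adapted to a filtration $(\mathcal G_t)$ that is independent of the treatments. For a positive nonincreasing function $q$,
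$$\mathbb P(U_t\in du\mid\mathcal G_{t-1})\ge q(|u|)\,du .$$

**Assumption 6 (Stable intervention).** In some fixed norm, all maps $\Pi_{b(g)}\circ g_a$ with $g\in\mathcal F$ are $\rho$-Lipschitz. Moreover, $|b(g)|\le L$ and $|b(g)-b(g')|\le L\sup_{B_L\times\{0,1\}}|g-g'|$.

Assumption 4 describes a Gevrey class, in which $g_0(0)=0$ is only a normalization. For $\kappa>1$ the class allows compactly supported perturbations, so its members are not determined by their values on a small set.

Assumption 5 holds if $U_t$ is independent $N(0,\Sigma)$ noise, with $\Sigma$ nonsingular, plus any bounded predictable confounder. That confounder may drift, jump, or depend discontinuously on all past noise.

The last part of Assumption 6 holds if $b$ is known. It also holds if $M_{t-1,j}$ enters only its own equation. In that case $b(g)$ is $g_0(\mathbf e_j)$ divided by its $j$th entry, and we require that entry to stay away from zero. Here $\mathbf e_j$ is the $j$th coordinate vector.

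**Theorem 4 (Nearly parametric rate).** *Suppose Assumptions 1, 3, 4 and 5 hold, $V=\mathbb R^p$, and $\alpha\ge1/T$. There is a constant $C$ such that, with*
$$\varepsilon_T=T^{-1/2}\exp\{C(\log\log T)^3\}=T^{-1/2+o(1)},$$
*the following holds with probability tending to one:*
$$\sup_{g\in\mathcal C_T}\ \sup_{x\in B_r,\ a}|g(x,a)-f(x,a)|\le\frac{\varepsilon_T}{q(r+C)}\qquad\text{for all }1\le r\le\log T.\tag{6}$$

*If Assumption 6 also holds, the length of $I_T$ is:*

*(a) $o_P(1)$ in general;*

*(b) $O_P(T^{-c})$ for some $c>0$, if $X_0$ and the $U_t$ are uniformly sub-Gaussian and $-\log q(r)=O(1+r^2)$;*

*(c) $O_P(\varepsilon_T)$, if each $g_a$ with $g\in\mathcal F$ agrees with an affine map outside one fixed ball.*

The constant $C$ depends on $f$ and on the constants and the function $q$ in the assumptions. It does not otherwise depend on the law of the confounders.

The exponent $1/2$ is optimal, since it cannot be improved in the linear Gaussian submodel without confounding. By Theorem 2, the condition $V=\mathbb R^p$ cannot be dropped. Taking $\alpha=1/T$ and any element of $\mathcal C_T$ gives a point estimator with the rate (6).

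If $U$ is stationary and ergodic, each path in (3) approaches a stationary path geometrically fast. The ergodic theorem then gives $\bar\eta_j^{(T)}\to\eta_j^{(\infty)}$, so this estimator is also consistent for the infinite-horizon effect.

## 4. Conclusion and Discussion

Repeated randomization of a binary treatment can replace the assumption that the mediators are unconfounded. For stable and invertible dynamics, the condition needed is the same rank condition as in the linear theory, and smooth nonlinearities can be learned almost as fast as parameters.

The results have three limits. First, the confounders must be unaffected by the treatment and the observed variables, and they must enter as in (2) or (5). Unmeasured *mediators* are not covered.

Second, within-stage effects are linear here, and Proposition 1 shows that identifying them requires some restriction.

Third, Algorithm 1 establishes what is statistically possible. We do not claim that it is computationally efficient, and we have not evaluated it numerically. The sharp rate under finite smoothness remains open, as does the sharp exponent in Theorem 4(b).

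## Appendix

### A.1. Proof of Theorem 1

We use the uniqueness of triangular transport (Bogachev, Kolesnikov and Medvedev, 2005). Nasr-Esfahany, Alizadeh and Shah (2023) use the scalar version to identify counterfactuals. We include a proof that needs no densities.

**Lemma 1.** *An increasing triangular homeomorphism $\Psi$ that preserves a probability law with full support is the identity.*

*Proof.* First let an increasing homeomorphism $\varphi$ of $\mathbb R$ preserve a law with distribution function $G$. Then $G\circ\varphi=G$, so each interval $(y,\varphi(y)]$ is null. Every $x$ with $\varphi(x)>x$ is interior to such an interval, obtained by taking $y$ slightly below $x$. Countably many of these intervals cover $\{x:\varphi(x)>x\}$, so that set is null. The same argument for $\varphi^{-1}$ shows that $\varphi(x)=x$ almost surely.

Now suppose that $\Psi$ fixes the first $k-1$ coordinates almost surely. Its $k$th component then preserves the conditional law of the $k$th coordinate given the earlier ones, so it fixes that coordinate almost surely. Induction, continuity and full support finish the proof. ∎

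For each $\mathbf a$, the map $\Phi_{\mathbf a}:(x_0,u_1,\dots,u_T)\mapsto(x_0,x_1,\dots,x_T)$ is a continuous bijection. By invariance of domain it is a homeomorphism, and it is increasing triangular. Define $\Phi'_{\mathbf a}$ from $F'$ in the same way.

Suppose the two models are equivalent. Then each $\Psi_{\mathbf a}=(\Phi'_{\mathbf a})^{-1}\Phi_{\mathbf a}$ carries the law of $(X_0,U)$ to that of $(X_0,U')$. Applying Lemma 1 to $\Psi_{\mathbf a'}^{-1}\Psi_{\mathbf a}$ shows that $\Psi_{\mathbf a}$ does not depend on $\mathbf a$.

Put $\psi_t(x,a)=F_t(x,a)^{-1}F'_t(x,a)$. The $t$th block of $\Psi_{\mathbf a}$ is
$$\psi_t\{X_{t-1}(\mathbf a),a_t\}^{-1}u_t .$$
The variable $u_t$ is free, so $\psi_t\{X_{t-1}(\mathbf a),a_t\}$ does not depend on $\mathbf a$. The state $X_{t-1}(\mathbf a)$ takes every value in $\mathbb R^p$, so varying $a_t$ gives $\psi_t(x,0)=\psi_t(x,1)$. Varying the earlier treatments gives invariance at time $t-1$.

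Conversely, suppose the $\psi_t$ are invariant. Then $U_t'=\psi_t\{X_{t-1}(\mathbf a)\}^{-1}U_t$ is a function of $(X_0,U)$ alone. It satisfies Assumption 1, and $(F',U')$ generates the same paths as $(F,U)$.

Finally, if $\psi_t$ is not constant, then some coordinate of $x\mapsto\psi_t(x)u$, for some $u$, is a nonconstant continuous invariant function. Conversely, any such real function $\varphi$ gives a nonconstant $\psi_t$, namely translation by $\varphi(x)\mathbf e_p$. ∎

### A.2. Proof of Theorem 2

Let $\Gamma_k$ be the group generated by the shifts of order at most $k$, with $\Gamma_0=\{0\}$. If $x'-x\in\Gamma_k$, we can pass from $x$ to $x'$ by adding and subtracting such shifts. By (4), each step changes $f_0$ by plus or minus a shift of order at most $k+1$. Since $f_1-f_0$ takes values in $\Gamma_1$, we get $f_{a'}(x')-f_a(x)\in\Gamma_{k+1}$. By continuity,
$$x'-x\in V\quad\Longrightarrow\quad f_{a'}(x')-f_a(x)\in V\ \text{ for all }a,a'.\tag{7}$$
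In particular, $X_t(\mathbf a)-X_t(\mathbf a')\in V$ for all $t$, $\mathbf a$ and $\mathbf a'$.

*Part (i).* Let $V_0$ be the connected component of zero in $V$. By the structure theorem for closed subgroups of $\mathbb R^p$, $V_0$ is a subspace, and it agrees with $V$ in a neighborhood of zero.

By (7) and connectedness, $f_0$ maps $x+V_0$ into $f_0(x)+V_0$. By invariance of domain, the image is open in that coset. It is also closed, because $f_0$ is a homeomorphism of $\mathbb R^p$. The image is therefore the whole coset. Injectivity now gives
$$f_0(x')-f_0(x)\in V_0\quad\Longrightarrow\quad x'-x\in V_0.\tag{8}$$

Take $\lambda\in V$. The differences of iterates $f_0^{\,n}(\lambda)-f_0^{\,n}(0)$ lie in $V$ and tend to zero, so they lie in $V_0$ for large $n$. Applying (8) $n$ times gives $\lambda\in V_0$. Hence $V=V_0$.

Each $\theta_{t,k}$ is an average of differences $X_{t+k}(\mathbf a)-X_{t+k}(\mathbf a')$, so it lies in $V$.

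*Part (ii).* By Theorem 1 and the construction of $U'$ in its proof, $f'$ is equivalent to $f$ exactly when $f'-f=h(x)$ with $h$ invariant at every time.

Given a shift $s_k$ and a point $x$, choose $(X_0,U)$ so that the untreated path is $z_0,\dots,z_{k-1},x$. Invariance then gives $h(x+s_k)=h(x)$. The periods of a continuous function form a closed group, so they include $V$. The converse follows from (7).

*Part (iii).* An equivalent model has $f'=f+h$ and $U'_t=U_t-h(X_{t-1}^a)$, where the right side does not depend on $a$.

If $b\in V$, then (7) and induction give $Y_t^a-X_t^a\in V$. Hence $h(Y^a_{t-1})=h(X^a_{t-1})$, and both models generate the same paths (3).

If $b\notin V$, choose a linear functional $\pi$ that vanishes on $V$ and has $\pi(b)=1$. Take $h(x)=\lambda\pi(x)\mathbf e_p$ with $\lambda\in\mathbb R$. This leaves $X_t^a$ and $Y_1^a$ unchanged. It changes $Y^a_{2p}$ by
$$\lambda\pi(Y_1^a-X_1^a)=\lambda(m-X^a_{1j}).$$
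Thus $\eta_j^{(2)}$ changes by $\lambda\,\mathbb E(X^1_{1j}-X^0_{1j})$, which takes every real value. ∎

### A.3. Proof of Proposition 1

For any acyclic $W$, the choices $\gamma=(I-W^\top)f$ and $\epsilon_t=(I-W^\top)U_t$ give the same reduced form. This proves the first claim.

For the second claim, Theorem 2 identifies the subspaces
$$S_k=\operatorname{span}\{\partial f(x,a)/\partial x_k:x\in\mathbb R^p,\ a=0,1\}.$$
By (a), $S_k$ is spanned by the columns of $P$ indexed by $\mathrm{Ch}(k)$. Any intersection of the $S_k$ is therefore spanned by columns of $P$. By (b), the intersection over all $k$ with $l\in\mathrm{Ch}(k)$ is the line through column $l$. The one-dimensional intersections are thus exactly the lines through the columns of $P$.

It follows that $I-W^\top$ is identified up to the order and scale of its rows. For an acyclic graph, only one order of the rows gives a diagonal without zeros, since any other would exhibit a directed cycle. The unit diagonal then fixes the scales. ∎

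### A.4. Proof of Theorem 3

Condition on $(X_0,U)$. Since $U^f=U$, the path $Z_i^f$ is a function of $A_1,\dots,A_{t_i}$. Given these treatments, $\xi_{ik}$ has mean zero. The windows are disjoint, so $S(f,\phi)$ is a sum of $N$ martingale differences bounded by one.

The Azuma–Hoeffding inequality gives $\mathbb P\{|S(f,\phi)|>x\}\le2e^{-x^2/(2N)}$. A union bound over $\mathcal T$ shows that $f\in\mathcal C_T$ with probability at least $1-\alpha$. On that event, $\bar\eta_j^{(T)}\in I_T$. ∎

### A.5. Proof of Theorem 4

Throughout, $T$ is large. Positive constants $c$ and $C$ may change from line to line, but they do not depend on $T$, $g$, $k$ or $r$. For $g\in\mathcal F$, write $h=f-g$. Product spaces carry the maximum of the norms of their factors.

Step 1 shows that a few shifts can reach any point accurately. Steps 2–4 show that, for $g\in\mathcal C_T$, the function $h_0$ barely changes along any such shift. Step 5 combines these facts, and Step 6 treats the interval.

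**Step 1: Short chains of shifts.** A *chain* is a finite sequence of points that starts at zero and whose successive differences are shifts or their negatives. The next lemma is a nonlinear radix expansion. It is similar in spirit to the Solovay–Kitaev argument (Dawson and Nielsen, 2006).

**Lemma 2.** *There are integers $n_0,k_0$ and a ball $Q=B_{r_0}$, with $r_0\ge1$, that have the following property. For every $n\ge0$ and $y\in B_1$, some chain ends within $\rho^n$ of $y$ and has at most $n_0(n+1)$ steps. Its shifts have order at most $k_0+n$. All its points, and all base points of its shifts, lie in $Q$.*

*Proof.* The map $f_0$ is a homeomorphism fixing zero, so $B_\beta\subset f_0(B_1)$ for some $\beta\in(0,1]$. Since $V=\mathbb R^p$ and $B_1$ is compact, there are finitely many *basic* chains such that each point of $B_1$ is within $\beta$ of an endpoint.

Let $n_0$ bound their lengths and $k_0$ their orders. Let $B_{r_1}$, with $r_1\ge1$, contain their points and base points. Set $r_0=r_1/(1-\rho)$. This proves the case $n=0$.

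Assume the claim for $n$, and let $y\in B_1$. Take a basic chain with endpoint $w$ such that $|y-w|\le\beta$. Write $y-w=f_0(y')$ with $y'\in B_1$. Apply $f_0$ to each point of the chain that the induction hypothesis gives for $y'$.

By (4), the image is again a chain. Its orders are larger by one, and its new base points lie in $Q$. It stays in $B_{\rho r_0}$ and ends within $\rho^{n+1}$ of $y-w$.

Translate this chain by $w$ and append it to the basic chain. The result stays in $B_{r_1+\rho r_0}=Q$ and proves the claim for $n+1$. ∎

**Step 2: Two facts about smooth functions.** Say that a curve $\omega$ has *type* $H$ if $|\omega^{(n)}|\le H^n(n!)^\kappa$ for all $n\ge1$.

**Lemma 3.** *Let $K$ be a convex union of closed unit balls. Suppose that $t\mapsto u(x+tw)$ has type $H\ge1$ whenever $|w|\le2$. Then $u$ is Lipschitz on $K$ with constant $CH\ell^{\kappa+1}(\sup_K|u|+1/T)$.*

*Proof.* By composing with linear functionals, we may take $u$ to be real. Let $x$ and $y$ lie in one unit ball contained in $K$. Put $\omega(t)=u\{x+t(y-x)\}$ and $\tau=1/(3H\ell^{\kappa-1})$.

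On $[0,\tau]$, the Taylor polynomial of $\omega$ of degree $\ell-1$ has error at most
$$(H\tau)^\ell(\ell!)^{\kappa-1}\le3^{-\ell}\le1/T.$$
Markov's inequality for polynomials of degree at most $\ell$ bounds the derivative on $[0,\tau]$ by $2\ell^2/\tau$ times the supremum. Hence
$$|Du(x)(y-x)|\le6H\ell^{\kappa+1}\Big(\sup_K|u|+1/T\Big).$$
Every unit vector is a difference of two such vectors $y-x$. This bounds $\|Du(x)\|$, and convexity gives the Lipschitz bound. ∎

Lemma 3 applies to $h_0$ on any $B_r$ with $r\ge1$, with $H=4L$. Write the resulting Lipschitz constant as
$$C_1\ell^{\kappa+1}\Big(\sup_{B_r}|h_0|+1/T\Big),\qquad C_1\ge1.\tag{9}$$
Let $n_*$ be the least integer with $2\rho^{n_*}C_1\ell^{\kappa+1}\le1/2$, and put $k_*=k_0+n_*+1$. Then $k_*\le C\log\ell\le\ell$.

The quantities that the tests detect are
$$d_1(z_0)=h_1(z_0)-h_0(z_0),\qquad d_k(z_0,\dots,z_{k-1})=h_0(z_{k-1}+s_{k-1})-h_0(z_{k-1}).$$
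Since $|s_k|\le L$, we have $|d_k|\le2L$.

**Lemma 4.** *Along any line whose direction has norm at most $2$, the function $d_k$ has type $C^k$.*

*Proof.* A sum of curves of types $H$ and $H'$ has type $H+H'$.

Suppose that $\|D^iG\|\le\Lambda^i(i!)^\kappa$ for all $i\ge1$, and that $\omega$ has type $H$. Faà di Bruno's formula gives
$$\frac{|(G\circ\omega)^{(n)}|}{n!}\le H^n\sum_{i=1}^n\Lambda^i\sum_{\substack{n_1+\dots+n_i=n\\ n_l\ge1}}(i!\,n_1!\cdots n_i!)^{\kappa-1}\le H^n(1+\Lambda)^n(n!)^{\kappa-1}.$$
Here we used $i!\,n_1!\cdots n_i!\le n!$, and the fact that the inner sum has $\binom{n-1}{i-1}$ terms. Thus $G\circ\omega$ has type $(1+\Lambda)H$.

By (4), $s_k$ has type $H_k$, where $H_0=0$ and $H_{k+1}=(1+L)(H_k+4)$. Likewise, $d_k$ has type $(1+2L)(H_{k-1}+4)$. ∎

For $k\le k_*$, this type is at most $\ell^C$.

**Step 3: Concentration.** In window $i$, let $z=Z_i^f$ be the true untreated path. Under the treatment pattern $(0,\dots,0)$, we have $Z^g_i=z$. Under the pattern $(1,0,\dots,0)$, the observed state at lag $l\ge1$ is $z_l+s_l$, and the residual is $z_l-g_0(z_{l-1})+d_l$. In that case $Z_i^g=z+\Delta$, where
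$$\Delta_0=0,\qquad\Delta_l=g_0(z_{l-1}+\Delta_{l-1})-g_0(z_{l-1})+d_l.\tag{10}$$

Let $\mathcal H_{i-1}$ be generated by $\mathcal G_{t_i-2}$ and the treatments up to time $t_i-2$. The $i$th summand of $S(g,\phi)$ is $\mathcal H_i$-measurable. The treatments after $t_i$ are independent of $(z,\mathcal H_{i-1})$. The sum of the conditional means of the summands is therefore
$$\bar S(g,\phi)=2^{-k}\sum_i\mathbb E\{\phi(z+\Delta)-\phi(z)\mid\mathcal H_{i-1}\}.$$

We claim that, with probability tending to one,
$$|\bar S(g,\phi)|\le\ell^C\sqrt T\tag{11}$$
for all $g\in\mathcal C_T$ and all $\phi\in\mathcal T$ with $v\le1$ and $\max_l|\zeta_l|\le2\ell$.

To prove this, cover $B_{3\ell}$ by $\ell^C$ balls of radius $c\ell^{1-\kappa}$. On each ball, every $g_a$ is within $T^{-4}$ of a polynomial of degree below $\ell$ that is bounded by $C\ell$. These polynomials lie in a space of dimension at most $p\ell^p$. Hence $\mathcal F$ has a $T^{-3}$-net, in the supremum norm on $B_{3\ell}\times\{0,1\}$, of cardinality at most $\exp(\ell^C)$.

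Suppose $g$ and $g'$ are within $T^{-3}$ in this norm, and the $i$th summand for $g$ is nonzero. Then $|Z^g_{il}|\le2\ell+1$ for $l<k$. Contraction gives $|X_{t_i+l}-Z^g_{il}|\le L$, so both points lie in $B_{3\ell}$. Comparing the two recursions gives
$$|Z^g_{il}-Z^{g'}_{il}|\le\rho|Z^g_{i,l-1}-Z^{g'}_{i,l-1}|+2T^{-3},\qquad l\le k.$$
Since $\phi$ is $CT$-Lipschitz, the two summands differ by at most $CT^{-2}$. By symmetry this bound always holds, so it also holds for their conditional means.

Now apply the Azuma–Hoeffding inequality over the net and over $\mathcal T$, using $\log|\mathcal T|\le C\ell^2$. With probability tending to one, $|S-\bar S|\le\ell^C\sqrt T$ uniformly. The definition of $\mathcal C_T$ then gives (11).

We need one more event. The second moments of $X_t$ are bounded, because $|X_t|\le\rho|X_{t-1}|+L+|U_t|$. Choose $D_T\to\infty$ so slowly that $q(D_T+L+1)\ge1/\ell$. Call window $i$ *good* if $|X_{t_i-2}|\le D_T$. The expected fraction of windows that are not good tends to zero. So at least half are good, with probability tending to one.

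Steps 4 and 5 take place on the intersection of these two events, for an arbitrary $g\in\mathcal C_T$.

**Step 4: One lag at a time.** For $r_0\le r\le2\ell$, define
$$K=Q^{k-1}\times B_r,\qquad e_k(r)=\sup_K|d_k|,\qquad E_k=\sum_{l<k}e_l(r_0).$$
We show that, for $k\le k_*$,
$$e_k(r)\le\frac{\ell^{Ck}}{q(r+C)}\,\big(T^{-1/2}+E_k\big).\tag{12}$$
Write $e=e_k(r)$. We may assume that $e\ge1/T$.

*Choice of the test.* By Lemmas 3 and 4, $d_k$ is $\ell^Ce$-Lipschitz on $K$. A point where $|d_k|$ is largest lies in a unit ball contained in $K$. Move slightly from that point toward the center of the ball, and round to the grid. This gives a grid point $\zeta$, a grid width $v\in[\ell^{-C},1/\ell]$, a coordinate $\nu$ and a sign $\sigma$ such that
$$B(\zeta,3v)\subset K,\qquad\sigma d_{k\nu}\ge ce\ \text{ on }B(\zeta,3v).\tag{13}$$

Let $y$ be the grid value nearest to the $\nu$th coordinate of $f_0(\zeta_{k-1})$. Write the corresponding test function as $\phi(z)=w(z)\chi(z_{k\nu}-y)$, where $w$ is its first factor.

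If $E_k>v$, then (12) follows from $e\le2L$. We therefore assume that $E_k\le v$.

*Effect of the earlier lags.* Suppose that $w(z)$ or $w(z+\Delta)$ is nonzero. We claim that $|\Delta_l|\le E_k$ and $|z_l-\zeta_l|\le2v$ for all $l<k$.

This holds for $l=0$. If it holds below $l$, then $z_0,\dots,z_{l-1}\in Q$ by (13). So (10) gives $|\Delta_l|\le|d_1|+\dots+|d_l|\le E_k\le v$. One of $z_l$ and $z_l+\Delta_l$ is within $v$ of $\zeta_l$, which completes the induction.

It follows that $|w(z+\Delta)-w(z)|\le E_k/v$ for every $z$. Also, $|\Delta_k-d_k|\le E_k$ whenever $w(z)>0$. Therefore
$$\sigma\{\phi(z+\Delta)-\phi(z)\}\ \ge\ \sigma w(z)\{\chi(z_{k\nu}+d_{k\nu}-y)-\chi(z_{k\nu}-y)\}-CE_k/v.$$
The first term on the right is nonnegative, by (13) and monotonicity of $\chi$. Since $e\le2L$, it is at least $ce$ on the event
$$\mathcal B=\Big\{\max_{l<k}|z_l-\zeta_l|\le v/2,\ \ |z_{k\nu}-y|\le1\Big\}.$$

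*Probability of $\mathcal B$.* In a good window, apply Assumption 5 one stage at a time.

- The event $|X_{t_i-1}|\le1$ has conditional probability at least $c/\ell$.
- For each $l<k-1$, reaching $|z_l-\zeta_l|\le v/2$ has conditional probability at least $cv^pq(C)$.
- For $l=k-1$, the corresponding bound is $cv^pq(r+C)$.
- The last inequality in $\mathcal B$ then holds if $|U_{t_i+k}|\le c$, which has conditional probability at least $c$.

Thus $\mathbb P(\mathcal B\mid\mathcal H_{i-1})\ge\ell^{-Ck}q(r+C)$. Summing over the windows and using (11), we obtain
$$2^{-k}N\big\{ce\,\ell^{-Ck}q(r+C)-CE_k/v\big\}\le\ell^C\sqrt T .$$
Since $N\ge cT/\ell$, this proves (12).

**Step 5: The transition function.** Iterating (12) with $r=r_0$ gives
$$T^{-1/2}+E_k\le\ell^{Ck^2}T^{-1/2}.$$
Because $k_*\le C\log\ell$, one more use of (12) gives
$$\max_{k\le k_*}e_k(r)\le\frac{T^{-1/2}\exp\{C(\log\ell)^3\}}{q(r+C)},\qquad r_0\le r\le2\ell.\tag{14}$$

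Let $1\le r\le\ell$ and $x\in B_r$. Divide the segment from zero to $(1-\rho^{n_*}/r)x$ into at most $2r+1$ pieces of length at most $1/2$. Use a translate of a chain from Lemma 2 to move from the current position to within $\rho^{n_*}$ of each successive division point. This is possible because $\rho^{n_*}\le1/2$.

The combined chain stays in $B_{r+r_0}$ and has at most $(2r+1)n_0(n_*+1)$ steps. It ends at a point of $B_r$ within $2\rho^{n_*}$ of $x$. A step of order $k$ changes $h_0$ by at most $e_{k+1}(r+r_0)$. Using $h_0(0)=0$, the bound (9), and the choice of $n_*$, we get
$$\sup_{B_r}|h_0|\le C\ell^2\max_{k\le k_*}e_k(r+r_0)+\frac12\Big(\sup_{B_r}|h_0|+\frac1T\Big).$$
We also have $|h_1-h_0|\le e_1(r+r_0)$ on $B_r$. Together with (14), these bounds prove (6).

**Step 6: The interval.** Let $Y_t$ be one of the four paths in (3), with treatment level $a$. Let $Y_t^g$ be its version computed from $(g,b(g),U^g)$. We have
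$$f_a(Y_{t-1})+U_t=g_a(Y_{t-1})+U_t^g+h_a(Y_{t-1})-h(X_{t-1},A_t).$$
We also have $\Pi_b(x)-\Pi_{b'}(x)=(m-x_j)(b-b')$. By (6) and Assumption 6, $|b(g)-b(f)|\le C\varepsilon_T$. In the norm in which the relevant map contracts, it follows that
$$|Y_t-Y^g_t|\le\rho|Y_{t-1}-Y^g_{t-1}|+C\big\{|h_a(Y_{t-1})|+|h(X_{t-1},A_t)|+\varepsilon_T(1+|Y_{t-1}|+|U_t|)\big\}.\tag{15}$$

Sum (15) over $t$. Bound $h$ by (6) on $B_r$, and by $2L+2|x|$ elsewhere. Uniformly over $\mathcal C_T$, the computed effect then differs from $\bar\eta_j^{(T)}$ by
$$O_P\Big(\frac{\varepsilon_T}{q(r+C)}+\max_Y\sup_t\mathbb E\big[(1+|Y_t|)1\{|Y_t|>r\}\big]\Big),$$
where $Y$ ranges over the observed path and the four paths in (3).

By contraction, all five paths have bounded second moments, so the second term is at most $C/r$. Letting $T\to\infty$ and then $r\to\infty$ proves (a).

Under the conditions of (b), the five paths are uniformly sub-Gaussian. Taking $r^2$ to be a small multiple of $\log T$ makes both terms $O(T^{-c})$.

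Under the condition of (c), each $h_a$ is affine outside a fixed ball. Applying (6) on a larger fixed ball gives $|h_a(x)|\le C\varepsilon_T(1+|x|)$ for all $x$. Summing (15) then gives the length $O_P(\varepsilon_T)$. ∎
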